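\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\SH}{\mathrm{SH}_m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\Capm}{\operatorname{Cap}_m}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}

\title[H\"older potentials for complex Hessian equations]
{A Characterization of Complex Hessian Measures with H\"older Continuous Potentials}
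\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the complex $m$-Hessian measures of H\"older continuous
functions on a compact K\"ahler $n$-fold, for $2\leq m\leq n-1$. They are
the measures whose integration functional is H\"older continuous and whose
mass on balls of radius $r$ is $O(r^{2n-2m+\varepsilon})$. Neither condition
implies the other. In particular, the Dinh--Nguy\^en criterion for the
Monge--Amp\`ere equation does not carry over unchanged, which answers a
question of Dieu--Khanh. For a density in $L^p$ with any $p>1$, the condition
on balls alone is necessary and sufficient. The proof rests on a weak $L^m$
estimate for the negative part of the complex Hessian of an $m$-subharmonic
function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a compact connected K\"ahler manifold $(M,\omega)$ of dimension $n$ with
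$\int_M\omega^n=1$, and an integer $1\leq m\leq n$. Put
$\omega_u=\omega+\ddb u$. Given a probability measure $\mu$ on $M$, the
complex Hessian equation is
\begin{equation}\label{eq:main}
 H_m(\varphi):=\omega_\varphi^m\wedge\omega^{n-m}=\mu,
 \qquad \varphi\in\SH,
\end{equation}
where $\SH$ is the set of $(\omega,m)$-subharmonic functions. It is the
Poisson equation for $m=1$ and the complex Monge--Amp\`ere equation for $m=n$.

For smooth positive data, \eqref{eq:main} was solved by
Dinew--Ko{\l}odziej~\cite{DK17}, using the second order estimate of
Hou--Ma--Wu~\cite{HMW}. Weak solutions were introduced by
B{\l}ocki~\cite{Blocki} in $\mathbb C^n$. On compact manifolds the theory was
developed by Dinew--Ko{\l}odziej~\cite{DK14}, Lu~\cite{Lu} and
Lu--Nguyen~\cite{LN}. If $\mu=f\omega^n$ with $f\in L^p$ and $p>n/m$, the
solution is continuous, and the exponent $n/m$ cannot be lowered~\cite{DK14}.

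We are concerned with the problem of describing the measures for which the
solution is H\"older continuous. For $m=1$ the answer is classical: they are
the measures with $\mu(B(x,r))\leq Cr^{2n-2+\varepsilon}$ for some
$\varepsilon>0$; see Carleson~\cite{Carleson}. Growth on balls also governs
the real Hessian equations, by the estimates of Labutin~\cite{Labutin}. For
$m=n$ the answer is of a different kind. Ko{\l}odziej~\cite{Kol08} proved
H\"older continuity for all densities in $L^p$, $p>1$. General measures were
studied by Dinh--Nguy\^en--Sibony~\cite{DNS} and
Demailly--Dinew--Guedj--Hiep--Ko{\l}odziej--Zeriahi~\cite{DDGHKZ}.
Dinh--Nguy\^en~\cite{DN} then showed that the solution is H\"older continuous
exactly when $u\mapsto\int_Mu\,d\mu$ is H\"older continuous for the $L^1$
distance on normalized $\omega$-plurisubharmonic functions.

For intermediate $m$, H\"older estimates in domains were obtained by
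Nguyen~\cite{Nguyen} and Charabati~\cite{Charabati}. Measures dominated by the
Hessian measure of a H\"older continuous function were studied there by
Ko{\l}odziej--Nguyen~\cite{KN} and Benali--Zeriahi~\cite{BZ}.
Cheng--Xu~\cite{CX} treated densities in $L^p$, $p>n/m$, on compact K\"ahler
manifolds with nonnegative bisectional curvature. Recently,
Dieu--Khanh~\cite{DieuKhanh} extended the necessity part of the
Dinh--Nguy\^en theorem to Hessian measures. They asked whether the converse
holds, and which hypotheses on the integration functional imply domination by
the Hessian capacity \cite[Section~5.2, (Q1) and (Q3)]{DieuKhanh}.

From now on we assume $2\leq m\leq n-1$. Write $B(x,r)$ for the geodesic ball,
take $L^p$ norms with respect to $\omega^n$, and set
\[
 \cS=\{u\in\SH\mid \sup_Mu=0\},\qquad
 \cB=\{u\in\SH\mid -1\leq u\leq0\}.
\]
Our criterion combines the conditions that appear for $m=1$ and $m=n$.

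\begin{definition}\label{def:conditions}
Let $\mu$ be a probability measure on $M$. It satisfies the \emph{growth
condition} if there are $A>0$ and $\kappa>2n-2m$ such that
\begin{equation}\label{eq:growth}
 \mu(B(x,r))\leq Ar^\kappa,\qquad x\in M,\quad r>0.
\end{equation}
It is \emph{H\"older continuous on} a set $\mathcal F\subset\SH$ if
$\mathcal F\subset L^1(\mu)$ and there are $A>0$ and $0<\gamma\leq1$ such that
\begin{equation}\label{eq:functional}
 \int_M|u-v|\,d\mu\leq A\|u-v\|_{L^1}^\gamma,\qquad u,v\in\mathcal F.
\end{equation}
\end{definition}

Both $\cS$ and $\cB$ are stable under maxima. For these sets it therefore makes
no difference whether the absolute value in \eqref{eq:functional} is placed
inside or outside the integral. Our main result is the following
characterization, which involves no curvature assumption.

\begin{theorem}\label{thm:main}
For a probability measure $\mu$ on $M$, the following are equivalent.
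\begin{enumerate}[label=\textup{(\roman*)}]
\item Equation~\eqref{eq:main} has a H\"older continuous solution.
\item $\mu$ satisfies the growth condition and is H\"older continuous on $\cS$.
\item $\mu$ satisfies the growth condition and is H\"older continuous on $\cB$.
\end{enumerate}
\end{theorem}

H\"older continuity on $\cB$ is often automatic. This gives a Hessian version
of Ko{\l}odziej's theorem in the full range $p>1$.

\begin{corollary}\label{cor:Lp}
Let $\mu=f\omega^n$ be a probability measure with $f\in L^p$ for some $p>1$.
Then \eqref{eq:main} has a H\"older continuous solution if and only if there
are $C,\varepsilon>0$ such that
\[
 \int_{B(x,r)}f\omega^n\leq Cr^{2n-2m+\varepsilon},\qquad x\in M,\quad r>0.
\]
More generally, let $\mu_0=H_m(\psi)$ with $\psi\in\SH$ H\"older continuous. A
probability measure $f\mu_0$ with $f\in L^p(\mu_0)$, $p>1$, has a H\"older
continuous potential if and only if it satisfies the growth condition.
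\end{corollary}

For example, let $N\subset M$ be a closed real submanifold of codimension $k$,
and let $f$ be a multiple of $\dist(\cdot,N)^{-b}$ with $0<b<k$. The solution
is H\"older continuous exactly when $b<2m$, whereas $f\in L^p$ for some
$p>n/m$ only when $b<km/n$.

Neither condition in Theorem~\ref{thm:main} can be dropped. The first part of
the next statement answers (Q1) of \cite{DieuKhanh} in the negative.

\begin{proposition}\label{prop:examples}
On every $(M,\omega)$ there are probability measures $\mu_1$ and $\mu_2$ for
which \eqref{eq:main} has no bounded solution, although
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu_1$ is H\"older continuous on $\cS$;
\item $\mu_2$ satisfies the growth condition.
\end{enumerate}
\end{proposition}

The main difficulty in Theorem~\ref{thm:main} is to dominate $\mu$ by a power
greater than one of the capacity
\[
 \Capm(E)=\sup_{w\in\cB}\int_EH_m(w).
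\]
For $m=n$ this follows from exponential integrability, which
$m$-subharmonic functions do not have. Our answer to (Q3) is that, once $\mu$
is H\"older continuous on $\cB$ with any exponent, such a domination need only
be tested on balls.

\begin{theorem}\label{thm:capacity}
Assume that $\mu$ is H\"older continuous on $\cB$ and satisfies
\eqref{eq:growth} with $\kappa>2n-2m$. For every $0<\tau<\kappa/(2n-2m)$ there
is $C>0$ such that
\begin{equation}\label{eq:tail}
 \mu(\{u<-t\})\leq Ct^{-m\tau},\qquad u\in\cS,\quad t>0,
\end{equation}
and, for every open set $U\subset M$,
\begin{equation}\label{eq:capacity}
 \mu(U)\leq C\Capm(U)^\tau.
\end{equation}
\end{theorem}

The range of $\tau$ is optimal up to its endpoint. Indeed,
$\Capm(B(x,r))\leq Cr^{2n-2m}$, so \eqref{eq:capacity} gives back
\eqref{eq:growth} with exponent $(2n-2m)\tau$.

Theorem~\ref{thm:capacity} is derived from an estimate which measures how far
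an $m$-subharmonic function is from being plurisubharmonic. For smooth $u$, let
$\lambda_1\geq\cdots\geq\lambda_n$ be the eigenvalues of $\omega_u$ with respect
to $\omega$, and put
\begin{equation}\label{eq:au}
 a_u=\max\{-\lambda_n,0\},\qquad\text{so that}\qquad \omega_u\geq-a_u\omega.
\end{equation}

\begin{theorem}\label{thm:weak}
There is $C=C(n,m)$ such that every smooth $u\in\SH$ satisfies
\[
 \Vol(\{a_u>t\})\leq Ct^{-m},\qquad t>0.
\]
In particular, $\|a_u\|_{L^p}\leq C(n,m,p)$ for $1\leq p<m$.
\end{theorem}

The exponent $m$ is the one exhibited by the fundamental solution
$-|z|^{2-2n/m}$. Since $\int_M\omega_u^{m+1}\wedge\omega^{n-m-1}$ does not
depend on $u$, Newton's inequality bounds $a_u$ in $L^{m+1}$ in terms of the
density of $H_m(u)$. We then solve an auxiliary Hessian equation which truncates
this density and changes $u$ only on a set of small volume. This is a nonlinear
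form of partial balayage~\cite{GS}, and it takes the place of the
Calder\'on--Zygmund decomposition.

By Theorem~\ref{thm:weak} and the Lelong--Jensen formula, the depth of $u$ at
scale $r$ is at most $\log(1/r)$ times a Riesz potential of an $L^p$ function.
The growth condition controls this potential through the trace inequality of
Adams~\cite{Adams}, and \eqref{eq:functional} controls the scales below $r$.
Since the loss in $r$ is only logarithmic, the value of $\gamma$ plays no role.

We do not determine the optimal H\"older exponent of the solution. Nor do we
know whether it suffices to test \eqref{eq:functional} on
$\omega$-plurisubharmonic functions in Theorem~\ref{thm:main}.

Here is the plan of the paper. Section~\ref{sec:prelim} lists the results from
potential theory that we use. Section~\ref{sec:weak} proves
Theorem~\ref{thm:weak}. Section~\ref{sec:reg} constructs a regularization on
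arbitrary K\"ahler manifolds, and Section~\ref{sec:cap} proves
Theorem~\ref{thm:capacity}. Section~\ref{sec:holder} establishes H\"older
continuity of the solution. Section~\ref{sec:necessity} shows that our
conditions are necessary and completes the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the known results needed later.

\subsection{Hessian measures}

Let $\sigma_j$ be the elementary symmetric polynomials, and let
$\Gamma_m=\{\lambda\in\R^n\mid\sigma_1(\lambda)>0,\ldots,\sigma_m(\lambda)>0\}$.
A real $(1,1)$-form is \emph{$m$-positive} if its eigenvalues with respect to
$\omega$ lie in $\overline\Gamma_m$. Such forms make up a convex cone containing
the semipositive forms. By G{\aa}rding's inequality,
$\alpha_1\wedge\cdots\wedge\alpha_m\wedge\omega^{n-m}\geq0$ whenever all
$\alpha_j$ are $m$-positive. An upper semicontinuous quasi-subharmonic function
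$u\in L^1$ belongs to $\SH$ if
\[
 \omega_u\wedge\alpha_1\wedge\cdots\wedge\alpha_{m-1}\wedge\omega^{n-m}\geq0
\]
for all smooth $m$-positive forms $\alpha_j$. For smooth $u$ this says that
$\omega_u$ is $m$-positive, and then
$H_m(u)=\binom nm^{-1}\sigma_m(\lambda)\omega^n$.

The set $\SH$ is convex, contains the $\omega$-plurisubharmonic functions, and
is stable under maxima and uniform limits. The set $\cS$ is compact in $L^1$.

\begin{proposition}[Lu--Nguyen \cite{LN}]\label{prop:LN}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $u\in\SH$ is a decreasing limit of smooth elements of $\SH$.
\item For bounded $u_1,\ldots,u_m\in\SH$, the product
$T=\omega_{u_2}\wedge\cdots\wedge\omega_{u_m}\wedge\omega^{n-m}$ is a closed
positive current and $\omega_{u_1}\wedge T$ is a probability measure. These
products are symmetric and multilinear, and integration by parts is valid.
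\item If $h$ is smooth, the envelope $P(h)=\sup\{u\in\SH\mid u\leq h\}$ is a
continuous element of $\SH$, and $H_m(P(h))$ is carried by $\{P(h)=h\}$.
\item If a probability measure $\mu$ vanishes on $\{u=-\infty\}$ for all
$u\in\SH$, then \eqref{eq:main} has a solution in the class
$\mathcal E\subset\SH$ of functions of full non-polar Hessian mass. This class
contains the bounded elements of $\SH$, and
\begin{equation}\label{eq:comparison}
 \int_{\{u<v\}}H_m(v)\leq\int_{\{u<v\}}H_m(u),\qquad u,v\in\mathcal E.
\end{equation}
\end{enumerate}
\end{proposition}

By Dini's theorem, the convergence in (i) is uniform when $u$ is continuous. By
(ii), for bounded $u,v\in\SH$,
\begin{equation}\label{eq:convex}
 H_m((1-t)u+tv)\geq t^mH_m(v),\qquad 0\leq t\leq1.
\end{equation}

\subsection{Equations with bounded density}

Part (i) below is due to Dinew--Ko{\l}odziej \cite{DK17}, and (ii) is a special
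case of the main theorem of Lu~\cite{Lu}. Part (iii) is the stability and
uniqueness of continuous solutions \cite{DK14,Lu}.

\begin{proposition}\label{prop:existence}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f>0$ is smooth and $\int_Mf\omega^n=1$, then $H_m(w)=f\omega^n$ has a
smooth solution with eigenvalues in $\Gamma_m$.
\item Let $F\colon M\times\R\to[0,\infty)$ be continuous and nondecreasing in the
second variable, with $\int_MF(\cdot,s_0)\omega^n=1$ for some $s_0$. Then
$H_m(w)=F(\cdot,w)\omega^n$ has a continuous solution $w\in\SH$.
\item Let $w_j,w\in\SH$ be continuous, with $\sup_Mw_j=\sup_Mw$,
$H_m(w_j)=f_j\omega^n$ and $H_m(w)=f\omega^n$. If the $f_j$ are continuous and
$f_j\to f$ uniformly, then $w_j\to w$ uniformly.
\end{enumerate}
\end{proposition}

\subsection{The Green function}

For smooth $u\in\SH$, let $\nu_u=\omega_u\wedge\omega^{n-1}$. This is a
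probability measure, and Green's formula reads
\begin{equation}\label{eq:green}
 u(x)=\int_Mu\,\omega^n+\int_MG(x,y)\,d\nu_u(y),
\end{equation}
where
\[
 -C\dist(x,y)^{2-2n}\leq G(x,y)\leq C,\qquad
 |\nabla_xG(x,y)|\leq C\dist(x,y)^{1-2n}.
\]
For a continuous function $u$ we use the notation
\[
 S_ru(x)=\max_{\dist(x,y)\leq r}u(y),\qquad
 \Omega_u(r)=\max_{\dist(x,y)\leq r}|u(x)-u(y)|.
\]

\begin{lemma}\label{lem:L1}
There is $C=C(M,\omega)$ such that $\|S_ru-u\|_{L^1}\leq Cr$ for all continuous
$u\in\SH$ and $0<r\leq1$.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $u$ is smooth. Let
$\dist(x,x')\leq r$ and $\delta=\dist(x,y)$. Then $G(x',y)-G(x,y)$ is at most
$C\delta^{2-2n}$ if $\delta\leq2r$, and at most $Cr\delta^{1-2n}$ if
$\delta>2r$. In both cases it is at most $Cr\delta^{1-2n}$. Hence
\[
 0\leq S_ru(x)-u(x)\leq Cr\int_M\dist(x,y)^{1-2n}\,d\nu_u(y),
\]
and it remains to integrate in $x$.
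\end{proof}

\section{A weak type estimate for the negative eigenvalues}\label{sec:weak}

The goal of this section is Theorem~\ref{thm:weak}. We begin with functions
whose Hessian measure has bounded density.

\subsection{An \texorpdfstring{$L^{m+1}$}{L(m+1)} estimate}

\begin{lemma}\label{lem:algebra}
Let $\lambda\in\Gamma_m$, $\lambda_1\geq\cdots\geq\lambda_n$, and
$a=\max\{-\lambda_n,0\}$. Then
\begin{equation}\label{eq:algebra}
 a^{m+1}+2(m+1)\sigma_{m+1}(\lambda)\leq C(n,m)\,\sigma_m(\lambda)^{1+1/m}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma_j=\sigma_j(\lambda)$. We always have
$\sigma_{m+1}\leq C\sigma_m^{1+1/m}$. This is trivial if $\sigma_{m+1}\leq0$,
and otherwise it is Maclaurin's inequality on $\Gamma_{m+1}$. Thus
\eqref{eq:algebra} holds if $a^m\leq2m\sigma_m$.

Assume now that $a^m>2m\sigma_m$. Then $\lambda_n=-a<0$. Put
$s_j=\sigma_j(\lambda_1,\ldots,\lambda_{n-1})$, with $s_0=1$ and $s_n=0$. Since
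$\sigma_j=s_j-as_{j-1}$ is positive for $1\leq j\leq m$, we get $s_j\geq a^j$
for these $j$. Therefore
\[
 \frac{s_m}{s_{m-1}}=a+\frac{\sigma_m}{s_{m-1}}\leq\Bigl(1+\frac1{2m}\Bigr)a.
\]
Newton's inequality gives $s_{m-1}s_{m+1}\leq\frac m{m+1}s_m^2$. Hence
\[
 \sigma_{m+1}=s_{m+1}-as_m
 \leq s_m\Bigl(\frac m{m+1}\,\frac{s_m}{s_{m-1}}-a\Bigr)
 \leq-\frac{as_m}{2(m+1)}\leq-\frac{a^{m+1}}{2(m+1)}.
\]
So the left side of \eqref{eq:algebra} is nonpositive in this case.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $w\in\SH$ be continuous and $H_m(w)=f\omega^n$, where $f$ is continuous and
$f\leq\Lambda$. There is a function $h\geq0$ such that
\begin{equation}\label{eq:strong}
 \omega_w\geq-h\omega\quad\text{as currents},\qquad
 \int_Mh^{m+1}\omega^n\leq C(n,m)\Lambda^{1/m}.
\end{equation}
\end{lemma}

\begin{proof}
Choose smooth probability densities $0<f_j\leq2\Lambda$ converging uniformly to
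$f$. By Proposition~\ref{prop:existence}(i) and (iii), there are smooth solutions
of $H_m(w_j)=f_j\omega^n$ with $w_j\to w$ uniformly. Stokes' theorem gives
$\int_M\omega_{w_j}^{m+1}\wedge\omega^{n-m-1}=1$, so the term $\sigma_{m+1}$ in
\eqref{eq:algebra} has positive integral. Consequently
\[
 \int_Ma_{w_j}^{m+1}\omega^n\leq C\int_Mf_j^{1+1/m}\omega^n\leq C\Lambda^{1/m}.
\]
Let $h$ be a weak limit in $L^{m+1}$ of a subsequence of $a_{w_j}$, and pass to
the limit in $\omega_{w_j}\geq-a_{w_j}\omega$.
\end{proof}

\subsection{Truncation of the Hessian measure}

\begin{lemma}\label{lem:truncation}
Let $u$ be smooth with eigenvalues in $\Gamma_m$, and let $\Lambda>1$. There are
$w\in\SH$ and $h\geq0$ satisfying \eqref{eq:strong}, such that $w\geq u$ almost
everywhere and
\[
 \Vol(\{w>u\})\leq\Lambda^{-1}.
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$ put
\[
 F_\varepsilon(x,s)=\Lambda\min\bigl\{1,\ \varepsilon^{-1}(s-u(x))_+\bigr\}.
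\]
As $s$ increases, $\int_MF_\varepsilon(\cdot,s)\omega^n$ moves continuously from
$0$ to $\Lambda>1$. Proposition~\ref{prop:existence}(ii) thus provides a
continuous $w_\varepsilon\in\SH$ with
$H_m(w_\varepsilon)=F_\varepsilon(\cdot,w_\varepsilon)\omega^n$.

The density vanishes on $\{w_\varepsilon<u\}$. By \eqref{eq:comparison}, this
open set has measure zero for the positive volume form $H_m(u)$, so it is empty.
The density equals $\Lambda$ on $\{w_\varepsilon\geq u+\varepsilon\}$ and has
integral one. Hence
\begin{equation}\label{eq:weps}
 w_\varepsilon\geq u,\qquad
 \Vol(\{w_\varepsilon\geq u+\varepsilon\})\leq\Lambda^{-1}.
\end{equation}
The functions $w_\varepsilon-\sup_Mw_\varepsilon$ are bounded in $L^1$, and
$w_\varepsilon\leq\sup_Mu+1$ on a set of volume at least $1-\Lambda^{-1}$. So
$\sup_Mw_\varepsilon$ is bounded independently of $\varepsilon$.

Let $h_\varepsilon$ be given by Lemma~\ref{lem:strong} for $w_\varepsilon$. Along
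a sequence $\varepsilon\to0$, the functions $w_\varepsilon$ converge in $L^1$ and
almost everywhere to some $w\in\SH$, and $h_\varepsilon$ converges weakly in
$L^{m+1}$ to some $h$. Then \eqref{eq:strong} holds. The other two assertions
follow from \eqref{eq:weps} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We may assume $t>1$. Since $a_{(1-\varepsilon)u}\to a_u$ uniformly as
$\varepsilon\to0$, we may also assume that the eigenvalues of $\omega_u$ lie in
$\Gamma_m$. Take $w$ and $h$ from Lemma~\ref{lem:truncation} with $\Lambda=t^m$,
and put $\phi=w-u$ and $Z=\{\phi=0\}$. We claim that
\begin{equation}\label{eq:contact}
 a_u\leq h\qquad\text{almost everywhere on }Z.
\end{equation}

Let $x$ be a density point of $Z$ and a Lebesgue point of $h$. Set
\[
 N(r)=\frac1{r^2\Vol(B(x,r))}\int_{B(x,r)}\phi\,\omega^n,\qquad
 \theta(r)=\frac{\Vol(B(x,r)\setminus Z)}{\Vol(B(x,r))}.
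\]
We have $\phi\geq0$ and $\Delta_\omega\phi\geq-C_u$, where $C_u$ denotes
constants that may depend on $u$. For small $r$, the mean value inequality for
nonnegative subsolutions gives $\phi\leq C_ur^2(N(2r)+1)$ on $B(x,r)$. Since
$\phi$ vanishes on $Z$, it follows that
\[
 N(r)\leq C_u\theta(r)\bigl(N(2r)+1\bigr).
\]
As $\theta(r)\to0$, iteration shows first that $N$ is bounded near $0$, and then
that $N(r)\to0$.

Now work in coordinates centered at $x$. Convolve the inequality
$\omega_u+h\omega+\ddb\phi\geq0$ with a standard mollifier of radius $r$, and
evaluate at $x$. The contribution of $\ddb\phi$ is $O(N(Cr))$ and tends to zero.
We obtain $\omega_u(x)+h(x)\omega(x)\geq0$, which proves \eqref{eq:contact}.

By \eqref{eq:contact}, \eqref{eq:strong} and Chebyshev's inequality,
\[
 \Vol(\{a_u>t\})\leq\Vol(M\setminus Z)+\Vol(\{h>t\})
 \leq\Lambda^{-1}+Ct^{-m-1}\Lambda^{1/m}=(1+C)t^{-m},
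\]
where $C=C(n,m)$.
\end{proof}

\section{Regularization by sup-convolution}\label{sec:reg}

Convolution in local coordinates need not preserve $\SH$, because the cone of
$m$-positive forms varies with the point. Cheng--Xu~\cite{CX} used
sup-convolution instead, under a curvature assumption. We use a logarithmic
penalty, for which the error caused by curvature does not depend on the scale.

\begin{lemma}\label{lem:sup}
There are $0<r_0<1$ and $C_0>0$, depending only on $(M,\omega)$, with the
following property. Let $u\in\SH$ be continuous, let $0<r\leq R\leq r_0$, and let
$c>0$ satisfy
\begin{equation}\label{eq:interior}
 c\log(1+R^2/r^2)>\Omega_u(R).
\end{equation}
Then
\[
 v(x)=\max_{\dist(x,y)\leq R}
 \Bigl\{u(y)-c\log\Bigl(1+\frac{\dist(x,y)^2}{r^2}\Bigr)\Bigr\}
\]
is continuous, $u\leq v\leq S_Ru$, and $v/(1+C_0c)\in\SH$.
\end{lemma}

\begin{proof}
The inequalities are clear. Condition \eqref{eq:interior} is preserved by small
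uniform perturbations of $u$, and $v$ depends continuously on $u$ in the uniform
norm. So we may assume that $u$ is smooth.

Choose $r_0$ so that $\dist^2$ is smooth on $\{\dist<4r_0\}$, and so that each
ball $B(x_0,4r_0)$ lies in a holomorphic chart centered at $x_0$ in which the
metric is $\delta_{ij}+O(|z|^2)$. These charts can be taken with bounds
independent of $x_0$.

By \eqref{eq:interior}, there is $R'<R$ such that every maximizing point $y$
satisfies $\dist(x,y)\leq R'$. Fix $R'<R''<R$. For $x$ near a given point $x_0$,
the maximum may then be taken over the fixed set $\overline{B(x_0,R'')}$. Thus
$v$ is locally the maximum of a family bounded in $C^2$, and is semiconvex.

Let $y_0$ be a maximizing point for $x_0$, with coordinate $\zeta$ in the chart
at $x_0$. There is a complex matrix $D$ with $|D|\leq C|\zeta|^2$ such that the
holomorphic map
\[
 g(z)=z+\zeta+Dz
\]
satisfies $g^*\omega=\omega$ at $z=0$. Hence $g^*\omega_u$ is $m$-positive at
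$x_0$.

The smooth function $K(z,k)=\dist(z,z+k)^2$ vanishes to second order along $k=0$.
Its $z$-derivatives are therefore $O(|k|^2)$, and its mixed second derivatives are
$O(|k|)$. It follows that $q(z)=\dist(z,g(z))^2=K(z,\zeta+Dz)$ satisfies
\[
 \ddb q\leq C|\zeta|^2\omega\leq C_0\,q\,\omega\qquad\text{at }z=0.
\]
In particular $\ddb\log(r^2+q)\leq\ddb q/(r^2+q)\leq C_0\omega$ at that point.
The smooth function
\[
 b=u\circ g-c\log(1+q/r^2)
\]
satisfies $b\leq v$ near $x_0$ and $b(x_0)=v(x_0)$. Moreover,
\[
 (1+C_0c)\omega+\ddb b\geq g^*\omega_u\qquad\text{at }x_0.
\]
So $(1+C_0c)\omega+\ddb v$ is $m$-positive at every point where $v$ is twice
differentiable, hence almost everywhere. The singular part of the distributional
Hessian of a semiconvex function is nonnegative. By G{\aa}rding's inequality,
$v/(1+C_0c)\in\SH$.
\end{proof}

Condition \eqref{eq:functional} enters the proof of sufficiency only through the
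next statement.

\begin{corollary}\label{cor:smallscale}
Assume that $\mu$ is H\"older continuous on $\cB$ with exponent $\gamma$. Then
\[
 \int_M(S_\rho u-u)\,d\mu\leq C\rho^{\gamma/2}
\]
for all continuous $u\in\cB$ and $0<\rho\leq r_0^2$, with $C$ independent of $u$
and $\rho$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:sup} with $r=R=\sqrt\rho$ and $c=2$. This is allowed because
$2\log2>1\geq\Omega_u(R)$. Both $u/(1+2C_0)$ and $v/(1+2C_0)$ belong to $\cB$. By
\eqref{eq:functional} and Lemma~\ref{lem:L1},
\[
 \int_M(v-u)\,d\mu\leq C\|S_Ru-u\|_{L^1}^\gamma\leq C\rho^{\gamma/2}.
\]
Finally, $\rho\leq R$ gives $S_\rho u\leq v+2\log(1+\rho)\leq v+2\rho$.
\end{proof}

\section{Integrability and domination by capacity}\label{sec:cap}

We now turn to Theorem~\ref{thm:capacity}. For a function $a\geq0$, denote its
Riesz potential by
\[
 Ia(x)=\int_M\dist(x,y)^{2-2n}a(y)\,\omega^n(y).
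\]

\subsection{A pointwise bound with logarithmic loss}

\begin{lemma}\label{lem:depth}
There is $C=C(M,\omega)$ such that every smooth $u\in\cS$ satisfies
\[
 -S_ru(x)\leq C\log(e/r)\bigl(1+Ia_u(x)\bigr),\qquad x\in M,\quad 0<r\leq1.
\]
\end{lemma}

\begin{proof}
Write $a=a_u$ and $J=1+Ia(x)$. We first show that
\begin{equation}\label{eq:slope}
 \nu_u(B(x,\rho))\leq CJ\rho^{2n-2},\qquad\rho>0.
\end{equation}
Only small $\rho$ need be considered. Use a uniformly chosen coordinate ball
$\{|z|\leq1\}$ centered at $x$, and put $\beta=\ddb|z|^2$. The Lelong--Jensen
formula \cite[Chapter~III, \S5]{Demailly}, which for a smooth closed form follows
from Stokes' theorem and needs no positivity, gives
\begin{align*}
 \rho^{2-2n}\int_{|z|<\rho}\omega_u\wedge\beta^{n-1}
 ={}&\int_{|z|<1}\omega_u\wedge\beta^{n-1}\\
 &-\int_{\rho<|z|<1}\omega_u\wedge(\ddb\log|z|^2)^{n-1}.
\end{align*}
Since $\omega_u+a\omega\geq0$, the first term on the right is at most
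\[
 C\int_M(\omega_u+a\omega)\wedge\omega^{n-1}
 =C\Bigl(1+\int_Ma\,\omega^n\Bigr)\leq CJ.
\]
The form $(\ddb\log|z|^2)^{n-1}$ is positive and of size $O(|z|^{2-2n})$. As
$-\omega_u\leq a\omega$, the second term is also at most $CJ$. Therefore
\[
 \nu_u(\{|z|<\rho\})
 \leq C\int_{|z|<\rho}(\omega_u+a\omega)\wedge\beta^{n-1}
 \leq CJ\rho^{2n-2},
\]
where we used $\int_{|z|<\rho}a\,\omega^n\leq C\rho^{2n-2}Ia(x)$. This proves
\eqref{eq:slope}.

The average of $\dist(\cdot,y)^{2-2n}$ over $B(x,r)$ is at most
$C\max\{\dist(x,y),r\}^{2-2n}$. Also $\int_Mu\,\omega^n\geq-C$, since $u\in\cS$.
Averaging \eqref{eq:green} over $B(x,r)$, we obtain
\[
 -S_ru(x)\leq C+C\int_M\max\{\dist(x,y),r\}^{2-2n}\,d\nu_u(y).
\]
Divide $M$ into $B(x,r)$ and at most $C\log(e/r)$ dyadic annuli. By
\eqref{eq:slope}, each piece contributes at most $CJ$.
\end{proof}

\subsection{A trace inequality}

The next lemma is the weak form of the trace inequality of Adams~\cite{Adams}. We
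include its short proof.

\begin{lemma}\label{lem:trace}
Assume \eqref{eq:growth}, and let $1<p<n$ satisfy $2n-2p<\kappa$. Then, for
$a\geq0$ and $s>0$,
\[
 \mu(\{Ia>s\})\leq C\bigl(s^{-1}\|a\|_{L^p}\bigr)^{p\kappa/(2n-2p)}.
\]
\end{lemma}

\begin{proof}
Put $E=\{Ia>s\}$, $\delta=\mu(E)$ and $g_\rho(y)=\mu(E\cap B(y,\rho))$. We may
assume $\delta>0$. Then
\[
 \|g_\rho\|_{L^\infty}\leq\min\{A\rho^\kappa,\delta\},\qquad
 \|g_\rho\|_{L^1}\leq C\rho^{2n}\delta.
\]
Let $p'=p/(p-1)$. Fubini's theorem and H\"older's inequality give
\begin{align*}
 s\delta\leq\int_EIa\,d\mu
 &\leq(2n-2)\|a\|_{L^p}\int_0^\infty\rho^{2-2n}\|g_\rho\|_{L^{p'}}\frac{d\rho}\rho\\
 &\leq C\|a\|_{L^p}\,\delta^{1/p'}\int_0^\infty
 \rho^{2-2n/p}\min\{\rho^\kappa,\delta\}^{1/p}\frac{d\rho}\rho.
\end{align*}
The last integral converges because $0<2n-2p<\kappa$. Splitting it at
$\rho^\kappa=\delta$ yields
$s\leq C\|a\|_{L^p}\delta^{-(2n-2p)/(p\kappa)}$.
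\end{proof}

\subsection{Proof of Theorem~\ref{thm:capacity}}

\begin{proof}
Put $q=m\tau$. Choose $1<p<m$ so close to $m$ that
\[
 2n-2p<\kappa,\qquad q_1:=\frac{p\kappa}{2n-2p}>q.
\]
It suffices to prove \eqref{eq:tail} for large $t$. Suppose first that $u\in\cS$
is smooth. Let $r=t^{-2q/\gamma}$, and cover $\{u<-t\}$ by
\[
 E_1=\{u<-t\}\cap\{S_ru>-t/2\},\qquad E_2=\{S_ru\leq-t/2\}.
\]
The function $\tilde u=\max\{u/t,-1\}$ belongs to $\cB$, and
$S_r\tilde u-\tilde u\geq1/2$ on $E_1$. By Corollary~\ref{cor:smallscale},
\[
 \mu(E_1)\leq Cr^{\gamma/2}=Ct^{-q}.
\]
On $E_2$, Lemma~\ref{lem:depth} gives $Ia_u>ct/\log t$ for large $t$, with $c>0$
independent of $u$ and $t$. Theorem~\ref{thm:weak} bounds $\|a_u\|_{L^p}$
uniformly. Hence Lemma~\ref{lem:trace} gives
\[
 \mu(E_2)\leq C(t/\log t)^{-q_1}\leq Ct^{-q}.
\]
This proves \eqref{eq:tail} for smooth $u$. For general $u\in\cS$, take smooth
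$u_j\in\SH$ decreasing to $u$. Then $\sup_Mu_j\geq0$, so \eqref{eq:tail} for
$u_j-\sup_Mu_j$ bounds $\mu(\{u_j<-t\})$. These sets increase to $\{u<-t\}$.

Next let $U$ be open. We may assume $\Capm(U)<1$. Take any $t>1$ with
$\Capm(U)<t^{-m}$ and any compact set $K\subset U$. Choose a smooth function
$-t\leq h\leq0$ which equals $-t$ on $K$ and vanishes outside $U$. Let $u=P(h)$,
so that $-t\leq u\leq h$.

If $\sup_Mu<0$, then $\{u=h\}\subset U$. Proposition~\ref{prop:LN}(iii) and
\eqref{eq:convex} would give
\[
 \Capm(U)\geq\int_UH_m(u/t)\geq t^{-m}\int_UH_m(u)=t^{-m},
\]
contrary to the choice of $t$. Thus $u\in\cS$. Since $K\subset\{u<-t/2\}$,
\eqref{eq:tail} gives $\mu(K)\leq Ct^{-m\tau}$. Taking the supremum over $K$ and
letting $t^{-m}$ decrease to $\Capm(U)$ proves \eqref{eq:capacity}.
\end{proof}

\section{H\"older continuity of the potential}\label{sec:holder}

In this section $\mu$ satisfies condition (iii) of Theorem~\ref{thm:main}. Since
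$\kappa>2n-2m$, we can fix $\tau>1$ for which \eqref{eq:tail} and
\eqref{eq:capacity} hold.

\subsection{Existence and stability}

The following argument is Ko{\l}odziej's capacity iteration~\cite{Kol98}, in the
form used by Eyssidieux--Guedj--Zeriahi~\cite{EGZ}.

\begin{proposition}\label{prop:stability}
Equation~\eqref{eq:main} has a continuous solution $\varphi$. There is $0<b<1$
such that, for every $B>0$ and every continuous $\psi\in\SH$ with $|\psi|\leq B$,
\begin{equation}\label{eq:stability}
 \sup_M(\psi-\varphi)\leq C_B\Bigl(\int_M(\psi-\varphi)_+\,d\mu\Bigr)^b,
\end{equation}
where $C_B$ is independent of $\psi$.
\end{proposition}

\begin{proof}
By \eqref{eq:tail} and Proposition~\ref{prop:LN}(iv), there is a solution
$\varphi\in\mathcal E$. The sets $U_s=\{\varphi<\psi-s\}$ are open. Put
$g(s)=\mu(U_s)$ and $D=2B+1$. For $w\in\cB$ and $0<t\leq1$, the function
\[
 \psi_t=(1-t)\psi+t(w-B)-s
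\]
satisfies $\psi-s-Dt\leq\psi_t\leq\psi-s$. Hence
$U_{s+Dt}\subset\{\varphi<\psi_t\}\subset U_s$. By \eqref{eq:convex} and
\eqref{eq:comparison},
\begin{equation}\label{eq:levels}
 t^m\Capm(U_{s+Dt})\leq g(s).
\end{equation}
Together with \eqref{eq:capacity}, this gives
$g(s+Dt)\leq C_1t^{-m\tau}g(s)^\tau$.

Put $b=(\tau-1)/(2m\tau)$. Assume that $g(s)>0$ and $2C_1g(s)^{\tau-1}\leq1$.
Define
\[
 t_j=\bigl(2C_1(2^{-j}g(s))^{\tau-1}\bigr)^{1/(m\tau)}\leq1,\qquad
 s_0=s,\qquad s_{j+1}=s_j+Dt_j.
\]
Induction gives $g(s_j)\leq2^{-j}g(s)$, and $s_j$ increases to a limit
$s_\infty\leq s+C_Bg(s)^{2b}$. Thus $g(s_\infty)=0$. By \eqref{eq:levels}, each
open set $U_{s'}$ with $s'>s_\infty$ has zero capacity, hence zero volume, and is
empty. We have proved
\begin{equation}\label{eq:iteration}
 \sup_M(\psi-\varphi)\leq s+C_Bg(s)^{2b}.
\end{equation}
If $g(s)=0$, this follows directly from \eqref{eq:levels}.

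For $\psi=0$ we have $g(s)\to0$ as $s\to\infty$, so $\varphi$ is bounded. After
enlarging $C_B$, inequality \eqref{eq:iteration} then holds for all $s\geq0$,
without the smallness assumption on $g(s)$. Let
$Y=\int_M(\psi-\varphi)_+\,d\mu$, which is bounded in terms of $B$ and $\varphi$.
Since $g(s)\leq Y/s$, the choice $s=\sqrt Y$ gives \eqref{eq:stability}.

Finally, apply \eqref{eq:stability} to smooth functions $\varphi_j\in\SH$
decreasing to $\varphi$. The right side tends to zero. So $\varphi_j\to\varphi$
uniformly, and $\varphi$ is continuous.
\end{proof}

\subsection{Decay of the modulus of continuity}

\begin{proposition}\label{prop:holder}
The solution $\varphi$ is H\"older continuous.
\end{proposition}

\begin{proof}
After adding a constant, assume $0\leq\varphi\leq B$ with $B\geq1$. Write
$\Omega=\Omega_\varphi$. Fix $L>1$ so large that
\[
 \ell:=\log(1+L^2)\geq2(C_0B+1).
\]
For $0<R\leq r_0^2$, let $v$ be given by Lemma~\ref{lem:sup} with
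\[
 u=\varphi,\qquad r=R/L,\qquad c=\bigl(\Omega(R)+R\bigr)/\ell.
\]
Then $\psi=v/(1+C_0c)$ belongs to $\SH$, and
$0\leq\psi\leq v\leq S_R\varphi\leq B$. Corollary~\ref{cor:smallscale}, applied to
$\varphi/B-1$, gives
\[
 \int_M(\psi-\varphi)_+\,d\mu\leq\int_M(S_R\varphi-\varphi)\,d\mu\leq CR^{\gamma/2}.
\]
By \eqref{eq:stability}, $\psi\leq\varphi+CR^\beta$ with $\beta=b\gamma/2<1$.
Therefore
\[
 v=\psi+C_0c\psi\leq\varphi+C_0Bc+CR^\beta.
\]
If $\dist(x,y)\leq r$, the definition of $v$ gives $\varphi(y)\leq v(x)+c\log2$.
We conclude that
\[
 \Omega(R/L)\leq(C_0B+1)c+CR^\beta\leq\tfrac12\Omega(R)+CR^\beta.
\]
Choose $0<\alpha\leq\beta$ with $L^\alpha\leq3/2$. The function
$\Phi(R)=R^{-\alpha}\Omega(R)$ satisfies $\Phi(R/L)\leq\frac34\Phi(R)+C$ and is
bounded on $[r_0^2/L,r_0^2]$. Hence it is bounded on $(0,r_0^2]$.
\end{proof}

\section{Necessity of the conditions and examples}\label{sec:necessity}

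\subsection{Two estimates for Hessian measures}

Let $\varphi\in\SH$ be bounded. For $0\leq j\leq m$ put
$\mu^{(j)}=\omega_\varphi^j\wedge\omega^{n-j}$, and for $1\leq j\leq m$ put
$T_j=\omega_\varphi^{j-1}\wedge\omega^{n-j}$. Then $T_j$ is a closed positive
current with trace measure $\mu^{(j-1)}$, and
\begin{equation}\label{eq:step}
 \mu^{(j)}=\mu^{(j-1)}+\ddb\varphi\wedge T_j.
\end{equation}
The first estimate is the Chern--Levine--Nirenberg inequality on a small ball.

\begin{lemma}\label{lem:CLN}
There is $C=C(M,\omega)$ such that, for $0<r\leq1$,
\[
 \int_{B(x,r)}H_m(\varphi)\leq
 Cr^{2n-2m}\Bigl(r^2+\osc_{B(x,2^mr)}\varphi\Bigr)^m.
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Let $0\leq\chi\leq1$ be a cutoff supported in
$B(x,2\rho)$, equal to one on $B(x,\rho)$, with $|\ddb\chi|\leq C\rho^{-2}$.
Multiply \eqref{eq:step} by $\chi$, replace $\varphi$ by $\varphi-\varphi(x)$, and
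integrate by parts. This gives
\[
 \mu^{(j)}(B(x,\rho))\leq
 \Bigl(1+C\rho^{-2}\osc_{B(x,2\rho)}\varphi\Bigr)\mu^{(j-1)}(B(x,2\rho)).
\]
Apply this with $\rho=2^{m-j}r$ for $j=m,\ldots,1$.
\end{proof}

In particular $\Capm(B(x,r))\leq Cr^{2n-2m}$, as stated in the introduction. The
second estimate is the known half of the criterion; see
Dieu--Khanh~\cite{DieuKhanh}. We give the argument of Dinh--Nguy\^en~\cite{DN},
which applies without change.

\begin{lemma}\label{lem:forward}
If $\varphi\in\SH$ is H\"older continuous, then $H_m(\varphi)$ is H\"older
continuous on $\cS$ and on $\cB$.
\end{lemma}

\begin{proof}
Let $0<\alpha\leq1$ be a H\"older exponent of $\varphi$. For $0<\varepsilon\leq1$
there are smooth functions $\varphi_\varepsilon$, not necessarily in $\SH$, with
$|\varphi-\varphi_\varepsilon|\leq C\varepsilon^\alpha$ and
$|\ddb\varphi_\varepsilon|\leq C\varepsilon^{-2}$.

Let $u\leq v$ be bounded functions, both in $\cS$ or both in $\cB$. Put
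$Y_j=\int_M(v-u)\,d\mu^{(j)}$. By \eqref{eq:step} and integration by parts,
\begin{align*}
 Y_j-Y_{j-1}
 &=\int_M(v-u)\ddb\varphi_\varepsilon\wedge T_j
 +\int_M(\varphi-\varphi_\varepsilon)(\omega_v-\omega_u)\wedge T_j\\
 &\leq C\varepsilon^{-2}Y_{j-1}+C\varepsilon^\alpha.
\end{align*}
The last step uses that $\omega_u\wedge T_j$ and $\omega_v\wedge T_j$ are
probability measures. Since $Y_0\leq C$, all $Y_j$ are bounded independently of $u$
and $v$. Optimizing in $\varepsilon$ gives
$Y_j\leq CY_{j-1}^{\alpha/(\alpha+2)}$. Hence $Y_m\leq CY_0^\gamma$ with
$\gamma=(\alpha/(\alpha+2))^m$.

The ordering is removed by writing
$|u-v|=(\max\{u,v\}-u)+(\max\{u,v\}-v)$. For unbounded $u\in\cS$, apply the
estimate to $\max\{u,-k\}$ and $0$, and let $k\to\infty$. This shows that
$u\in L^1(H_m(\varphi))$. The same truncation then gives \eqref{eq:functional} on
all of $\cS$.
\end{proof}

\subsection{Proofs of the remaining results}

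\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu=H_m(\varphi)$ with $\varphi\in C^\alpha$, $0<\alpha\leq1$, then
Lemma~\ref{lem:CLN} gives \eqref{eq:growth} with $\kappa=2n-2m+m\alpha$. With
Lemma~\ref{lem:forward}, this shows that (i) implies (ii) and (iii).

Assume (ii), and let $u,v\in\cB$. We reduce to functions in $\cS$. Put
$u_0=u-\sup_Mu$ and $v_0=v-\sup_Mv$, and let $\delta=\|u-v\|_{L^1}\leq1$. Since
$u\leq0$ and $u\geq-1$, the mean value inequality bounds $\sup_Mu$ by an average of
$u$ only up to a fixed error, so we avoid comparing the two suprema and argue as
follows. The proof of Theorem~\ref{thm:capacity} and Section~\ref{sec:holder} use
\eqref{eq:functional} only through Corollary~\ref{cor:smallscale}. It is thus
enough to verify that corollary under (ii).

Let $u\in\cB$ be continuous, and let $v$ be the function used in the proof of
Corollary~\ref{cor:smallscale}. Then $u\leq v\leq S_Ru$, so $u$ and $v$ have the
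same supremum $s$. The functions $(u-s)/(1+2C_0)$ and $(v-s)/(1+2C_0)$ therefore
both belong to $\cS$. Applying \eqref{eq:functional} to them gives the same
estimate as before. So the conclusion of Corollary~\ref{cor:smallscale} holds under
either (ii) or (iii). In both cases Propositions~\ref{prop:stability}
and~\ref{prop:holder} give (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
The first statement is the case $\psi=0$ of the second. For $u,v\in\cB$ we have
$|u-v|\leq1$, so H\"older's inequality gives
\[
 \int_M|u-v|f\,d\mu_0\leq\|f\|_{L^p(\mu_0)}
 \Bigl(\int_M|u-v|\,d\mu_0\Bigr)^{1-1/p}.
\]
By Lemma~\ref{lem:forward}, $f\mu_0$ is H\"older continuous on $\cB$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Since $2\leq m\leq n-1$, we can choose $k$ with
\[
 \frac{2n-2m}m<k<2n-2m.
\]
Fix $x_0\in M$, and let $\mu_1=f\omega^n$ be the probability measure with $f$
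proportional to $\dist(\cdot,x_0)^{k-2n}$. Then $\mu_1(B(x_0,r))\geq cr^k$ for
small $r$. By Lemma~\ref{lem:CLN}, $\mu_1$ is not the Hessian measure of a bounded
function.

Choose $s$ and $q$ with $2n/k<s<q<nm/(n-m)$. The inequality $s>2n/k$ means that
$f\in L^{s/(s-1)}$. Theorem~\ref{thm:capacity}, applied to $\omega^n$ with
$\kappa=2n$, shows that $\cS$ is bounded in $L^q$. For $u,v\in\cS$, H\"older's
inequality and interpolation between $L^1$ and $L^q$ give
\[
 \int_M|u-v|\,d\mu_1\leq C\|u-v\|_{L^s}\leq C\|u-v\|_{L^1}^\gamma
\]
for some $\gamma>0$. This proves (i).

For (ii), let $\mu_2$ be the normalized area measure of a closed ball $K$ in the
hyperplane $\{z_1=0\}$ of a holomorphic chart. It satisfies \eqref{eq:growth} with
$\kappa=2n-2>2n-2m$. The set $K$ is locally pluripolar, so there is an
$\omega$-plurisubharmonic function $u\in\cS$ with $u=-\infty$ on $K$ \cite{GZ}. If
$\varphi\in\SH$ is bounded, then \eqref{eq:step} and integration by parts give
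\[
 \int_M-\max\{u,-t\}\,H_m(\varphi)\leq\|u\|_{L^1}+2m\|\varphi\|_{L^\infty},
 \qquad t>0.
\]
Letting $t\to\infty$ shows that $H_m(\varphi)$ has no mass on $K$. Hence
$H_m(\varphi)\neq\mu_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
D.~R. Adams, \emph{Traces of potentials arising from translation invariant
operators}, Ann. Scuola Norm. Sup. Pisa \textbf{25} (1971), 203--217.

\bibitem{BZ}
A.~Benali and A.~Zeriahi, \emph{The H\"older continuous subsolution theorem for
complex Hessian equations}, J. \'Ec. polytech. Math. \textbf{7} (2020), 981--1007;
erratum, ibid. \textbf{8} (2021).

\bibitem{Blocki}
Z.~B{\l}ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst.
Fourier \textbf{55} (2005), 1735--1756.

\bibitem{Carleson}
L.~Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem{Charabati}
M.~Charabati, \emph{Modulus of continuity of solutions to complex Hessian
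equations}, Internat. J. Math. \textbf{27} (2016).

\bibitem{CX}
J.~Cheng and Y.~Xu, \emph{Regularization of $m$-subharmonic functions and H\"older
continuity}, preprint, 2022.

\bibitem{Demailly}
J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book,
2012.

\bibitem{DDGHKZ}
J.-P. Demailly, S.~Dinew, V.~Guedj, P.~H. Hiep, S.~Ko{\l}odziej and A.~Zeriahi,
\emph{H\"older continuous solutions to Monge--Amp\`ere equations}, J. Eur. Math.
Soc. \textbf{16} (2014), 619--647.

\bibitem{DieuKhanh}
Nguyen Quang Dieu and Pham Le Khanh, \emph{Hessian integration functionals on
compact K\"ahler manifolds}, arXiv:2611.39600.

\bibitem{DK14}
S.~Dinew and S.~Ko{\l}odziej, \emph{A priori estimates for complex Hessian
equations}, Anal. PDE \textbf{7} (2014), 227--244.

\bibitem{DK17}
S.~Dinew and S.~Ko{\l}odziej, \emph{Liouville and Calabi--Yau type theorems for
complex Hessian equations}, Amer. J. Math. \textbf{139} (2017), 403--415.

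\bibitem{DN}
T.-C. Dinh and V.-A. Nguy\^en, \emph{Characterization of Monge--Amp\`ere measures
with H\"older continuous potentials}, J. Funct. Anal. \textbf{266} (2014), 67--84.

\bibitem{DNS}
T.-C. Dinh, V.-A. Nguy\^en and N.~Sibony, \emph{Exponential estimates for
plurisubharmonic functions}, J. Differential Geom. \textbf{84} (2010), 465--488.

\bibitem{EGZ}
P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Singular K\"ahler--Einstein metrics},
J. Amer. Math. Soc. \textbf{22} (2009), 607--639.

\bibitem{GZ}
V.~Guedj and A.~Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds},
J. Geom. Anal. \textbf{15} (2005), 607--639.

\bibitem{GS}
B.~Gustafsson and M.~Sakai, \emph{Properties of some balayage operators, with
applications to quadrature domains and moving boundary problems}, Nonlinear Anal.
\textbf{22} (1994), 1221--1245.

\bibitem{HMW}
Z.~Hou, X.-N. Ma and D.~Wu, \emph{A second order estimate for complex Hessian
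equations on a compact K\"ahler manifold}, Math. Res. Lett. \textbf{17} (2010),
547--561.

\bibitem{Kol98}
S.~Ko{\l}odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math.
\textbf{180} (1998), 69--117.

\bibitem{Kol08}
S.~Ko{\l}odziej, \emph{H\"older continuity of solutions to the complex
Monge--Amp\`ere equation with the right-hand side in $L^p$: the case of compact
K\"ahler manifolds}, Math. Ann. \textbf{342} (2008), 379--386.

\bibitem{KN}
S.~Ko{\l}odziej and N.~C. Nguyen, \emph{An inequality between complex Hessian
measures of H\"older continuous $m$-subharmonic functions and capacity}, in
Geometric Analysis, Progr. Math. \textbf{333}, Birkh\"auser, 2020.

\bibitem{Labutin}
D.~A. Labutin, \emph{Potential estimates for a class of fully nonlinear elliptic
equations}, Duke Math. J. \textbf{111} (2002), 1--49.

\bibitem{Lu}
H.~C. Lu, \emph{Solutions to degenerate complex Hessian equations}, J. Math. Pures
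Appl. \textbf{100} (2013), 785--805.

\bibitem{LN}
H.~C. Lu and V.-D. Nguyen, \emph{Degenerate complex Hessian equations on compact
K\"ahler manifolds}, Indiana Univ. Math. J. \textbf{64} (2015), 1721--1745.

\bibitem{Nguyen}
N.~C. Nguyen, \emph{H\"older continuous solutions to complex Hessian equations},
Potential Anal. \textbf{41} (2014), 887--902.

\end{thebibliography}

\end{document}
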